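\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\bg}{{\bar g}}
\newcommand{\tg}{{\tilde g}}
\newcommand{\cI}{{\mathcal I}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{note}[thm]{Note}
\numberwithin{equation}{section}

\title{\Large The automorphism groups of prime order orbifolds\\ of lattice vertex operator algebras: general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be an even lattice and let $g$ be any automorphism of prime order of the vertex operator algebra $V_L$.
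We determine the orbit of the module $V_L$ under the automorphism group of the orbifold $V_L^g$, with no assumption on roots or fixed vectors.
If $g$ lifts a fixed-point free isometry, then $V_L^g$ has automorphisms not induced from $V_L$ exactly when $L$ comes from Construction B or is one of thirteen exceptions.
The orbit is also determined for composite orders, unless a power of the underlying isometry belongs to a finite set of small isometries.
\end{abstract}

\section*{Introduction}
Let $L$ be a positive-definite even lattice and let $g$ be an automorphism of finite order of the lattice VOA $V_L$.
The group $H_L=N_{\Aut(V_L)}(\langle g\rangle)/\langle g\rangle$ acts faithfully on the orbifold $V_L^g$, and the automorphisms of $V_L^g$ outside $H_L$ are called {\it extra}.
The subgroup $H_L$ is the stabilizer of the isomorphism class of the $V_L^g$-module $V_L$, and it can be computed inside the known group $\Aut(V_L)$.
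So the problem of determining $\Aut(V_L^g)$ is that of finding the orbit $Q_L$ of this class.

For lifts of the $-1$-isometry, Shimakura found $Q_L$ first for lattices without roots \cite{Sh1} and then for all even lattices \cite{Sh2}.
In that case extra automorphisms exist if and only if $L$ is obtained by Construction B or $L\cong E_8$.
Lam and Shimakura \cite{LS} treated isometries of odd prime order $p$ under two hypotheses: $L$ has no roots, and the isometry has no non-zero fixed vectors.
They proved that extra automorphisms then come from a Construction B over $\Z_p$ or from the coinvariant lattices $\Lambda_{11A}$ and $\Lambda_{23A}$ of the Leech lattice.
The related articles \cite{BLS,CL,Ko} keep both hypotheses.
Our purpose is to remove both.

\medskip

Our first result extends the main theorem of \cite{Sh2} to all primes.
Let $L$ be any even lattice and let $g$ lift a fixed-point free isometry of prime order $p$.
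We determine $Q_L$ (Theorem \ref{Torbit}) and deduce that {\it $V_L^g$ has extra automorphisms if and only if $L$ is obtained by Construction B or appears in the following list} (Corollary \ref{Cmain}):
\begin{equation}\label{Elist}
\begin{array}{c|l}
p&L\\ \hline
2&E_8\\
3&E_6,\ E_6^2,\ (E_6^3)^+\\
5&A_4,\ E_8,\ E_8^2,\ (A_4^5)^+\\
7&A_6,\ (A_6^3)^+\\
11&A_{10},\ \Lambda_{11A}\\
23&\Lambda_{23A}
\end{array}\tag{$*$}
\end{equation}
Here $R^+$ is the even overlattice of $R$ of determinant $p$ having the same roots as $R$.
The ten entries with $p$ odd and with roots are new.

Our second result determines $Q_L$ for {\it every} automorphism of prime order of {\it every} lattice VOA (Theorems \ref{Tuntw} and \ref{Ttw}).
We give explicit candidates, and a candidate lies in $Q_L$ if and only if an explicit lattice with isometry and character is equivalent to the original one.
Some lattice isometry test is unavoidable, as inner automorphisms show.
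For standard lifts of odd prime order with rootless coinvariant lattice, the test disappears from the criterion for extra automorphisms (Corollary \ref{Cstd}).

Theorem \ref{Tuntw} is proved for all finite orders.
It gives the whole orbit unless some power of the isometry is {\it small} in the sense of Section \ref{Ssc}; a small isometry moves at most $28$ dimensions.
For isometries of composite order with a small power, we determine only the untwisted part of $Q_L$, and the twisted part remains open.

\medskip

We explain the method.
As in \cite{Sh1,Sh2,LS}, we compare weight one spaces to get necessary conditions.
An inequality of Reeder \cite{Re} shows that any extension of $V_L^g$ satisfying them is again a lattice VOA with a fixed-point free isometry.
The two extensions supply two groups of transvections, which together exchange the extensions.
For general $g$ we pass to the commutant of a Cartan subalgebra, an idea used by H\"ohn \cite{Ho} for holomorphic VOAs.

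\medskip

All VOAs are over $\C$, and all lattices are positive-definite.
For a set $X$ of vectors, $X_2$ is the set of its vectors of norm $2$.
The Weyl group of a root system $\Phi$ is $W(\Phi)$, and the dual of a lattice $L$ is $L^*$.
For $h\in O(L)$, the fixed sublattice is $L^h$, and its orthogonal complement $L_h$ in $L$ is the coinvariant lattice.
The rank of $L$ is denoted by $m$.

\section{Preliminaries}
This section fixes the notation and collects the known results that we use.

\subsection{Construction B}
Let $\bg$ be a fixed-point free isometry of $L$ of prime order $p$.
Then $m=t(p-1)$ for an integer $t$, and $\det(1-\bg)=p^t$.

\begin{dfn}
Let $N$ be a $\bg$-invariant even overlattice of $L$ of index $p$.
A {\it frame} in $N$ is a $\bg$-invariant root system $\Psi\subset N_2$ of type $A_{p-1}^t$ with $\Psi\cap L=\emptyset$.
The pair $(L,\bg)$ is {\it obtained by Construction B} if some such $N$ contains a frame.
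\end{dfn}

In this case $N$ is the lattice associated with the code $N/\Z\Psi\subset\Z_p^t$, and $L=\{\alpha\in N\mid\langle\alpha,\rho_\Delta\rangle\in p\Z\}$ for the Weyl vector $\rho_\Delta$ of a suitable base of $\Psi$.
So this is the construction of \cite{Sh2} and \cite[Section 4]{LS}, stated without coordinates.

\begin{lem}\label{Lroot}
Let $p$ be odd and let $\Phi$ be an irreducible component of $L_2$.
Then $\Phi$ is $\bg$-invariant.
It has type $A_{p-1}$, or type $D_4$, $E_6$ or $E_8$ with $p=3$, or type $E_8$ with $p=5$.
The isometry $\bg$ acts on $\Phi$ as an element of $W(\Phi)$ if and only if $\Phi$ is not of type $D_4$.
\end{lem}
\begin{proof}
If $\bg$ moved $\Phi$, then the sum of the orbit of a root would be a non-zero fixed vector.
Except for $D_4$, the group of diagram automorphisms has order at most $2$, so $\bg$ acts through $W(\Phi)$.
The fixed-point free elements of $W(A_r)$ are the $(r+1)$-cycles.
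Every element of odd order in $W(D_r)$ has non-zero fixed vectors.
For $E_r$, use that $p$ divides $|W(E_r)|$ and $p-1$ divides $r$.
\end{proof}

\subsection{Automorphisms of $V_L$}
We refer to \cite{DN} and \cite[Section 2]{HM} for the following facts.
The space $\h=\C\otimes L$ is a Cartan subalgebra of $(V_L)_1$.
A character $\phi\in\Hom(L,\C^\times)$ gives the automorphism $\sigma_\phi$ which multiplies $M(1)\otimes e^\alpha$ by $\phi(\alpha)$.
An automorphism $g$ preserving $\h$ induces an isometry $\bg$ of $L$, and is called a {\it lift} of $\bg$.
Every isometry has lifts, and any two of them differ by some $\sigma_\phi$.
A lift is inner if and only if $\bg\in W(L_2)$.
An automorphism of finite order is inner if and only if it fixes some Cartan subalgebra pointwise.
It is then conjugate to some $\sigma_\phi$, so its orbifold is a lattice VOA.
A lift of a fixed-point free isometry has the same order as the isometry \cite[Section 2.3]{LS}.

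We call a lift $g$ {\it reduced} if $L_\bg$ has no roots.
Every automorphism of finite order is conjugate to a lift of an isometry preserving a base of $L_2$, and such a lift is reduced.
If $g$ is reduced, then the centralizer of $\ft=\h^\bg$ in $(V_L)_1$ is $\h$.
Hence $\ft$ is a Cartan subalgebra of $(V_L^g)_1$.

The {\it type} of a lift $g$ is the triple $(L,\bg,\chi)$, where $\chi$ is the character of $L^\bg$ defined by $ge^\alpha=\chi(\alpha)e^\alpha$.
The types $(L,\bg,\chi)$ and $(L',\bg',\chi')$ of two lifts of order $n$ are {\it equivalent} if some isometry $L\to L'$ carries $(\bg,\chi)$ to $(\bg'^j,\chi'^j)$ for some $j$ prime to $n$.

\begin{lem}\label{Ltype}
Let $g$ and $g'$ be lifts of order $n$.
If their types are equivalent, then $(V_L,\langle g\rangle)\cong(V_{L'},\langle g'\rangle)$.
The converse holds if both are reduced.
\end{lem}
\begin{proof}
We may assume that the types are equal.
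Then $g'=g\sigma_\phi$ with $\phi$ trivial on $L^\bg$.
So $\phi=\psi\circ(1-\bg)$ for a character $\psi$ of $L$, and $g'=\sigma_\psi^{-1}g\sigma_\psi$.
Conversely, an isomorphism can be adjusted by an inner automorphism of the orbifold so that it maps $\ft$ to $\ft'$.
It then maps $\h$ to $\h'$ and induces the required isometry.
\end{proof}

Let $\theta$ be an automorphism of order $n$ of a simple Lie algebra $\mathfrak s$ with root system $\Phi$.
By \cite[Theorem 1]{Re}, we have $\dim\mathfrak s^\theta\ge|\Phi|/n$, and in the case of equality $\theta$ preserves a Cartan subalgebra on which it has no non-zero fixed vectors.

\begin{lem}\label{LRe}
Let $g$ be an automorphism of $V_L$ of prime order $p$.
Then $\dim(V_L^g)_1\ge|L_2|/p$.
Equality holds if and only if $g$ is conjugate to a lift of a fixed-point free isometry.
\end{lem}
\begin{proof}
Decompose $(V_L)_1$ into its center and its simple ideals.
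An ideal fixed pointwise, or a cycle of $p$ ideals, contributes strictly more than its number of roots divided by $p$.
Reeder's theorem applies to the other ideals, and the inequality follows.
In the case of equality only the latter ideals occur, each with equality, and the center has no fixed vectors.
So $g$ preserves a Cartan subalgebra without fixed vectors, and this subalgebra is conjugate to $\h$.
The converse holds since a fixed-point free isometry of order $p$ permutes the roots freely.
\end{proof}

\subsection{Simple currents of $V_L^g$}\label{Ssc}
Let $U$ be a rational, $C_2$-cofinite, self-dual VOA of CFT type whose irreducible modules other than $U$ have positive conformal weight.
Its simple currents form a finite abelian group $S(U)$, written additively.
The conformal weight modulo $\Z$ is a quadratic form $q$ on $S(U)$, with bilinear form $b(x,y)=q(x+y)-q(x)-q(y)$.
A subgroup $J$ is {\it isotropic} if $q$ vanishes on it.
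Then $U[J]=\bigoplus_{X\in J}X$ has a unique structure of a simple VOA extending $U$, and it again has the properties above \cite{DM,Ya,YY}.
The character group $\hat J$ acts on $U[J]$ with fixed points $U$.
By \cite{DM}, the Lie algebra $U_1$ is reductive, and $U$ is a lattice VOA if the rank of $U_1$ equals the central charge.

Now let $g$ be a lift of order $n$ and set $U=U_L=V_L^g$.
Then $U$ has the properties above, and each irreducible $U$-module occurs in an irreducible $g^s$-twisted $V_L$-module \cite{Mi,CM,DRX}.
By \cite{DL,BK}, the weights of such a twisted module are at least $\rho(\bg^s)$, where
$$\rho(h)=\frac14\sum r(1-r)$$
and the sum is over the eigenvalues $e^{2\pi\sqrt{-1}r}$ $(0\le r<1)$ of $h$ on $\h$.

The eigenspaces of $g$ in $V_L$ form a cyclic isotropic subgroup $I=I_L$ of $S(U)$, and $V_L=U[I]$.
If $X\in S(U)$ occurs in a $g^s$-twisted module, then its monodromy with $Y\in I$ is the eigenvalue of $g^{\pm s}$ on $Y$, the sign being a convention.
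Thus $I^\perp$ consists of the eigenspaces of $g$ in the modules $V_{\lambda+L}$ with $(1-\bg)\lambda\in L$, and
\begin{equation}\label{Eperp}
I^\perp/I\cong(L^*/L)^\bg .
\end{equation}
Let $\cI$ be the set of cyclic isotropic subgroups of $S(U)$ of order $n$.
We call $J\in\cI$ {\it untwisted} if $J\subset I^\perp$, and {\it twisted} otherwise.
We identify $Q_L$ with the orbit of $I$ in $\cI$ under $\Aut(U)$.
For $n=2$ this is the orbit studied in \cite{Sh2}.
The uniqueness of simple current extensions gives the next lemma (cf.\ \cite[Theorem 3.3]{Sh1}).

\begin{lem}\label{Lstab}
The stabilizer of $I$ in $\Aut(U)$ is $H_L$.
A subgroup $J\in\cI$ lies in $Q_L$ if and only if $(U[J],\hat J)\cong(V_L,\langle g\rangle)$.
\end{lem}

We call $h\in O(L)\setminus\{1\}$ {\it small} if $\rho(h)\le1$ and $h$ acts trivially on $L^*/L$.

\begin{lem}\label{Lsmall}
Assume that $\bg$ has order $n$.
\begin{enumerate}[{\rm (1)}]
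\item If a simple current $X$ occurs in a $g^s$-twisted module, then $\bg^s$ acts trivially on $L^*/L$.
\item If $Q_L$ has a twisted member, then some power of $\bg$ is small.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\langle\bg^r\rangle$ be the stabilizer of $\lambda+L$, and let $Z$ be an eigenspace of $g^r$ in $V_{\lambda+L}$.
It is a $V_L^{g^r}$-module which is irreducible over $U$ \cite{DRX}.
So $Y\boxtimes Z\cong Z$ for each $Y\in I$ contained in $V_L^{g^r}$.
Monodromy with $X$ is multiplicative, so $X$ has trivial monodromy with these $Y$.
Hence $g^s\in\langle g^r\rangle$.

(2) The members of $I$ with non-zero weight one space generate $I$.
The same holds for each $J\in Q_L$.
If $J$ is twisted, then one of these generators occurs in a $g^s$-twisted module with $g^s\neq1$, and $\bg^s$ is small.
\end{proof}

\begin{note}\label{Nsmall}
Let $d>1$, let $d_0$ be the product of its prime divisors, and let $\mu$ be the M\"obius function.
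The mean of $r(1-r)/4$ over the primitive $d$-th roots of unity is $(1-\mu(d_0)d_0/d^2)/24\ge5/144$ (cf.\ \cite[Section 4]{CL}).
So $L_h$ has rank at most $28$ if $h$ is small.
Also $(1-h)L_h^*=(1-h)L^*\subset L_h$, which bounds $\det L_h$.
Hence only finitely many pairs $(L_h,h)$ occur.
Since $\rho>1$ for $d=29$ and rank $28$, all prime divisors of the order of $h$ are at most $23$.
\end{note}

\section{Characterization of Construction B}
In this section $\bg$ is fixed-point free of prime order $p$.
Let $R_L$ be the set of $\bg$-invariant even overlattices $N$ of $L$ of index $p$ such that
\begin{equation}\label{ER}
|N_2|=p\,(m+|L_2|).
\end{equation}
The following is proved in \cite[Section 2]{Sh2} for $p=2$, and in \cite[Section 4]{LS} for lattices without roots.

\begin{thm}\label{TB}
A $\bg$-invariant even overlattice $N$ of index $p$ lies in $R_L$ if and only if it contains a frame.
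In particular, $(L,\bg)$ is obtained by Construction B if and only if $R_L\neq\emptyset$.
\end{thm}
\begin{proof}
We may assume that $p$ is odd.
Let $\sigma=\sigma_\phi\in\Aut(V_N)$, where $\phi$ has kernel $L$, and let $\tg\in\Aut(V_N)$ be a lift of $\bg$.
Then
$$\dim(V_N^\sigma)_1=m+|L_2|,\qquad\dim(V_N^\tg)_1=|N_2|/p.$$

Suppose that $\Psi$ is a frame.
The group $SL_p(\C)^t$ associated with $\Psi$ acts on $V_N$, and its diagonal torus maps onto $\Hom(N,\C^\times)$.
Since $\bg\in W(\Psi)$, both $\sigma$ and $\tg$ come from this group.
Each component of $\tg$ is a monomial matrix of determinant $1$ associated with a $p$-cycle.
Each component of $\sigma$ is a diagonal matrix of determinant $1$ in which the ratio of any two diagonal entries is a non-trivial $p$-th root of unity.
All these matrices have characteristic polynomial $x^p-1$.
So $\sigma$ and $\tg$ are conjugate, which gives (\ref{ER}).

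Conversely, suppose (\ref{ER}).
By Lemma \ref{LRe}, $\sigma$ is conjugate to a lift of a fixed-point free isometry.
That isometry lies in $W(N_2)$ because $\sigma$ is inner.
Hence $N_2$ has rank $m$ and no component of type $D_4$.
Equality holds on each simple ideal, so each component $\Phi$ of $N_2$ satisfies
$$|\Phi\cap L|=|\Phi|/p-{\rm rank}\,\Phi .$$
It suffices to find a frame in each component.
If $\Phi$ has type $A_{p-1}$, then $\Phi\cap L=\emptyset$ and we are done.
For $(\Phi,p)=(E_6,3),(E_8,3),(E_8,5)$, the system $\Phi\cap L$ has $18$, $72$, $40$ roots.
By Lemma \ref{Lroot} its type is $A_2^3$, $E_6$, $A_4^2$ respectively.
The second case is impossible: $L$ contains $(1-\bg)N$, and $E_6+(1-\bg)E_8=E_6\oplus(1-\bg)A_2^*=E_6\oplus A_2$.

In the other two cases, take $\beta\in\Phi\setminus L$.
By Lemma \ref{Lroot}, the orbit of any root spans a root lattice of type $A_{p-1}$.
The orthogonal complement of $A_2$ in $E_6$ is $A_2^2$, and that of $A_4$ in $E_8$ is $A_4$.
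Hence $\beta$ lies in a $\bg$-invariant subsystem $\Psi\subset\Phi$ of the same type as $\Phi\cap L$, and such a subsystem is determined by any one of its roots.
Since $\beta\notin L$, it follows that $\Psi\cap L=\emptyset$.
\end{proof}

\section{Special pairs}
In this section $\bg$ is fixed-point free of odd prime order $p$.
We solve the equation which will govern the twisted members of $Q_L$.
Define $c_t(k)$ by $\sum_kc_t(k)x^k=\prod_{i\ge1}(1-x^i)^{-t}$.
We have $\rho(\bg)=1-k/p$, where
$$k=p-t(p^2-1)/24.$$
If $(1-\bg)L^*\subset L$, then $L^*/L$ is a quadratic space over $\F_p$ of some dimension $a\le t$.

\begin{dfn}
The pair $(L,\bg)$ is {\it special} if $(1-\bg)L^*\subset L$, the number $k$ is a non-negative integer, and
\begin{equation}\label{Esp}
t+|L_2|/p=p^{(t-a)/2}c_t(k).
\end{equation}
\end{dfn}

\begin{pro}\label{Psp}
Assume that $(1-\bg)L^*\subset L$.
Then $(L,\bg)$ is special if and only if $(t,a,L_2)$ appears in the following table.
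$$\begin{array}{c|l}
p&(t,a,L_2)\\ \hline
3&(3,3,A_2^3),\ (3,1,E_6),\ (6,6,\emptyset),\ (6,4,A_2^6),\ (6,2,E_6^2),\\
&(9,5,\emptyset),\ (9,3,A_2^9),\ (9,1,E_6^3)\\
5&(1,1,A_4),\ (2,2,A_4^2),\ (2,0,E_8),\ (4,4,\emptyset),\ (4,2,A_4^4),\\
&(4,0,E_8^2),\ (5,3,\emptyset),\ (5,1,A_4^5)\\
7&(1,1,A_6),\ (3,3,\emptyset),\ (3,1,A_6^3)\\
11&(1,1,A_{10}),\ (2,2,\emptyset)\\
23&(1,1,\emptyset)
\end{array}$$
\end{pro}
\begin{proof}
The condition $k\in\Z_{\ge0}$ leaves the following triples $(t,k,c_t(k))$:
$$\begin{array}{ll}
p=3:&(3,2,9),\ (6,1,6),\ (9,0,1);\\
p=5:&(1,4,5),\ (2,3,10),\ (3,2,9),\ (4,1,4),\ (5,0,1);\\
p=7:&(1,5,7),\ (2,3,10),\ (3,1,3);\\
p=11:&(1,6,11),\ (2,1,2);\\
p=13,17,19,23:&(1,6,11),\ (1,5,7),\ (1,4,5),\ (1,1,1)\ \text{respectively}.
\end{array}$$
Each entry of the table satisfies (\ref{Esp}).

Conversely, assume (\ref{Esp}).
Then $a\equiv t\pmod2$, and $a=0$ requires $8\mid m$.
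A component $A_{p-1}$ contributes $p-1$ to $|L_2|/p$.
For $p=5$ a component $E_8$ contributes $48$, and for $p=3$ the components $D_4,E_6,E_8$ contribute $8,24,80$.
By Lemma \ref{Lroot} we get $c_t(k)\equiv t\pmod{p-1}$.
This excludes $(p,t)=(5,3),(7,2)$ and $p=13,17,19$.
In the remaining cases, $|L_2|\ge0$ leaves exactly the pairs $(t,a)$ of the table, and (\ref{Esp}) gives $|L_2|$.
Since the rank of $L_2$ is at most $t(p-1)$, the contributions above force the root system of the table, apart from three further solutions with $p=3$:
$$(6,4,D_4A_2^2),\qquad(9,3,D_4A_2^5),\qquad(9,3,D_4^2A_2).$$

We exclude these.
Set $M=E_6\oplus A_2^3$ if $t=6$, and $M=A_2^3$ if $t=9$.
The discriminant forms of $L$ and $M$ have the same dimension over $\F_3$, and the ranks add up to $24$.
By Milgram's formula the two forms are anti-isometric.
So $L$ is the orthogonal complement of $M$ in a Niemeier lattice $N$.
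The sum of $\bg$ and a fixed-point free element of order $3$ in $W(M_2)$ acts trivially on the discriminant groups, and hence preserves $N$.
All components of $N_2$ have the same Coxeter number \cite[Chapter 18]{CS}.
By Lemma \ref{Lroot} they therefore have the same type, which is $A_2$, $D_4$, $E_6$ or $E_8$.
The roots orthogonal to an $A_2$ in these systems form $\emptyset$, $\emptyset$, $A_2^2$, $E_6$ respectively.
As $\Q\otimes M$ is spanned by mutually orthogonal copies of $A_2$, the system $L_2$ cannot have components of both types $D_4$ and $A_2$.
\end{proof}

\section{The orbit for fixed-point free isometries}
In this section $g$ is a lift of a fixed-point free isometry of prime order $p$.
We call $J\in\cI$ {\it elliptic} if $(U[J],\hat J)\cong(V_{L'},\langle g'\rangle)$ for some even lattice $L'$ and some lift $g'$ of a fixed-point free isometry.
Every member of $Q_L$ is elliptic.
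When $q$ takes values in $p^{-1}\Z/\Z$, we multiply $q$ and $b$ by $p$ and regard them as $\F_p$-valued.
For $q(v)\neq0$ we write $r_v(x)=x-b(x,v)q(v)^{-1}v$.

The first lemma is \cite[Lemma 3.2]{LS}, applied to $U[J]$.

\begin{lem}\label{Ltrans}
Let $J=\langle e\rangle$ be elliptic.
Then $J^\perp/J$ is an elementary abelian $p$-group.
For each $\psi\in\Hom(J^\perp/J,\Z_p)$, some automorphism of $U$ acts on $J^\perp$ by $x\mapsto x+\psi(x)e$.
\end{lem}
\begin{proof}
We may assume that $J=I$.
The operator $1+\bg+\dots+\bg^{p-1}=0$ acts on the group (\ref{Eperp}) as multiplication by $p$.
Let $\alpha\in L^*$ and $y=(1-\bg)^{-1}\alpha$.
On a $g$-stable module $V_{\lambda+L}$, conjugation by $\exp(2\pi\sqrt{-1}y_0)$ multiplies $g$ by the scalar $\exp(2\pi\sqrt{-1}\langle\alpha,\lambda\rangle)$.
So this operator preserves $U$ and shifts the eigenspaces in $V_{\lambda+L}$ accordingly.
Every character of (\ref{Eperp}) comes from some $\alpha$.
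\end{proof}

\begin{lem}\label{LEich}
Assume that $S(U)$ is a non-degenerate quadratic space over $\F_p$ of dimension at least $3$, and that $J\in\cI$ is twisted and elliptic.
\begin{enumerate}[{\rm (1)}]
\item For each $v\in(I+J)^\perp$ with $q(v)\neq0$, some automorphism of $U$ exchanges $I$ and $J$ and acts on $(I+J)^\perp$ as $r_v$.
\item The automorphisms of $U$ having determinant $1$ on $S(U)$ are transitive on $\cI$. In particular $Q_L=\cI$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $I=\langle e\rangle$ and $J=\langle e'\rangle$ with $b(e,e')=1$.
For $v\in(I+J)^\perp$, consider the Eichler transformation
$$E_{e,v}(x)=x+b(x,e)v-b(x,v)e-q(v)b(x,e)e .$$
It is an isometry of determinant $1$.
An isometry is determined by its restriction to $e^\perp$.
So by Lemma \ref{Ltrans}, all $E_{e,v}$ and $E_{e',v}$ are induced by automorphisms of $U$.
If $c=q(v)\neq0$, then $E_{e,v}E_{e',v/c}E_{e,v}$ sends $e$ to $-e'/c$, sends $e'$ to $-ce$, and acts on $(I+J)^\perp$ as $r_v$.
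This proves (1).
Such a vector $v$ exists because $(I+J)^\perp$ is non-zero and non-degenerate.

The vectors $E_{e,v}(e')$ span all isotropic lines not orthogonal to $e$.
Likewise the vectors $E_{e',v}(e)$ span all those not orthogonal to $e'$.
If $0\neq w\in(I+J)^\perp$, then $E_{e,v}(w)=w-b(w,v)e$ is not orthogonal to $e'$ for suitable $v$.
This proves (2).
\end{proof}

From now until Theorem \ref{Torbit}, let $p$ be odd.
If $J\in\cI\setminus\{I\}$ is untwisted, then $U[I+J]=V_N$ for a $\bg$-invariant even overlattice $N$ of index $p$, and $U[J]=V_N^\tg$ for an extension $\tg$ of $g$ to $V_N$.
Conversely, for each such $N$ the automorphism $g$ has $p$ extensions, all of order $p$.
So exactly $p$ subgroups $J$ lie over $N$.

\begin{lem}\label{Luntw}
For $J$ and $N$ as above, the following are equivalent:
{\rm (1)} $J\in Q_L$;
{\rm (2)} $\dim U[J]_1=\dim(V_L)_1$;
{\rm (3)} $N\in R_L$.
\end{lem}
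\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) because $\dim U[J]_1=|N_2|/p$.
Assume (2) and (3).
By Theorem \ref{TB}, $N$ contains a frame, so $\bg\in W(N_2)$ and $\tg$ is inner.
Hence $U[J]\cong V_{L'}$ for some $L'$, and $|L'_2|=|L_2|$ by (2).
The fixed subalgebra of $\hat J$ in $U[J]_1$ is $U_1$, which has dimension $|L_2|/p=|L'_2|/p$.
By Lemma \ref{LRe}, $J$ is elliptic.
The transvections of Lemma \ref{Ltrans} for $I$ and for $J$ now generate $SL_2(p)$ on $I+J$, and (1) follows.
\end{proof}

We recall two facts from \cite{La} and \cite[Section 3]{LS}.
Assume that $(1-\bg)L^*\subset L$.
First, every irreducible $g^s$-twisted module with $g^s\neq1$ has graded dimension
\begin{equation}\label{Echar}
p^{(t-a)/2}\,x^{1-k/p}\prod_{i\ge1,\ p\nmid i}(1-x^{i/p})^{-t},
\end{equation}
and its irreducible $U$-submodules are obtained by sorting the weights modulo $\Z$.
Second, if $k\in\Z$, then every irreducible $U$-module is a simple current, and $S(U)$ is the orthogonal sum of $L^*/L$ and a hyperbolic plane over $\F_p$.

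\begin{pro}\label{Ptw}
If $\dim U[J]_1=\dim(V_L)_1$ for some twisted $J\in\cI$, then $(L,\bg)$ is special.
If $(L,\bg)$ is special, then $\cI$ has twisted members and $Q_L=\cI$.
\end{pro}
\begin{proof}
Let $J\in\cI$ be twisted.
Then $(1-\bg)L^*\subset L$ by Lemma \ref{Lsmall}, and $k\in\Z$ by (\ref{Echar}).
Since $k<p$, formula (\ref{Echar}) gives
$$\dim U[J]_1=|L_2|/p+(p-1)\,p^{(t-a)/2}c_t(k),$$
where $c_t(k)=0$ for $k<0$.
This equals $m+|L_2|$ exactly when $(L,\bg)$ is special.

Now let $(L,\bg)$ be special.
A twisted $J$ exists by the second fact above, and we claim that it is elliptic.
Suppose that $L_2=\emptyset$.
Then $U[J]_1$ is a reductive Lie algebra of dimension $m$ on which $\hat J$ has no fixed vectors.
It is therefore abelian, so $U[J]$ is a lattice VOA and $J$ is elliptic.
Suppose that $L_2\ne\emptyset$.
By Proposition \ref{Psp} and Lemma \ref{Lroot}, we have $\bg\in W(L_2)$.
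So $U$ is a lattice VOA, and hence $U[J]\cong V_{L'}$ for some $L'$ with $|L'_2|=|L_2|$.
Lemma \ref{LRe} proves the claim.

If $a\ge1$, then $Q_L=\cI$ by Lemma \ref{LEich}.
If $a=0$, then $\cI=\{I,J\}$, $p=5$, and $L\cong E_8$ or $E_8^2$.
The lattice $L'$ is unimodular and has a fixed-point free isometry of order $5$.
Lemma \ref{Lroot} excludes the root system $D_{16}$, so $L'\cong L$.
The fixed-point free elements of order $5$ in $W(E_8)$ are all conjugate \cite{Ca}.
Hence $J\in Q_L$ by Lemmas \ref{Ltype} and \ref{Lstab}.
\end{proof}

Combining Lemma \ref{Luntw} and Proposition \ref{Ptw}, we obtain the orbit.

\begin{thm}\label{Torbit}
Let $L$ be an even lattice and let $g$ be a lift of a fixed-point free isometry of odd prime order $p$.
Then
$$Q_L=\{J\in\cI\mid\dim U[J]_1=\dim(V_L)_1\}.$$
\begin{enumerate}[{\rm (1)}]
\item If $(L,\bg)$ is special, then $Q_L$ is the set of all isotropic lines in the $(a+2)$-dimensional quadratic space $S(U)$.
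\item Otherwise $Q_L$ consists of $I$ and the $p\,|R_L|$ untwisted subgroups lying over the members of $R_L$.
\end{enumerate}
\end{thm}

For $p=2$ the first assertion fails when $L$ is unimodular of rank $16$ \cite[Section 3]{Sh2}.

\begin{cor}\label{Cmain}
Let $L$ be an even lattice and let $g$ be a lift of a fixed-point free isometry of prime order $p$.
Then $V_L^g$ has extra automorphisms if and only if one of the following mutually exclusive conditions holds:
\begin{enumerate}[{\rm (1)}]
\item $(L,\bg)$ is obtained by Construction B.
\item $(p,L)$ is one of the thirteen pairs in {\rm (\ref{Elist})}.
\end{enumerate}
\end{cor}
\begin{proof}
The case $p=2$ is \cite[Corollary 4.4]{Sh2}.
Let $p$ be odd.
By Theorems \ref{TB} and \ref{Torbit}, we must find the special pairs with $R_L=\emptyset$.
For a special pair $Q_L=\cI$, so $R_L=\emptyset$ if and only if $L^*/L$ is anisotropic.
By Milgram's formula this means that $a\le1$, or that $a=2$ and $8\nmid m$.
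Twelve entries of the table in Proposition \ref{Psp} have this property.

The two entries without roots are $\Lambda_{11A}$ and $\Lambda_{23A}$, by \cite[Main Corollary 2]{LS}.
Seven others are root lattices, as their determinants show.
In the remaining three the glue code is unique up to signs and permutations.
For $E_6^3$ and $A_6^3$, isotropy forces the generators $(1,1,1)$ and $(1,2,3)$.
For $A_4^5$, the code is self-orthogonal of dimension $2$ over $\F_5$.
Weights $1$ and $3$ are impossible, and weight $2$ would give new roots.
So the columns of a generator matrix are pairwise non-proportional, and may be taken as $v_x(1,x)$ for $x\in\F_5$.
Self-orthogonality says that $x\mapsto v_x^2$ is an affine function.
It has no zero, so it is constant, and the code is spanned by $(1,1,1,1,1)$ and $(0,1,2,3,4)$.

Conversely, for each lattice in (\ref{Elist}) with $p$ odd, the orthogonal group of the anisotropic space $L^*/L$ has order prime to $p$.
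So $(1-\bg)L^*\subset L$ holds automatically, and the pair is special.
\end{proof}

\section{The orbit for arbitrary automorphisms}
We now allow any automorphism $g$ of finite order, which we may take to be a reduced lift.
If $\bg=1$, then $U=V_P$ for a sublattice $P$ of $L$.
The group $\Aut(U)$ is known \cite{DN}, and $Q_L$ is the orbit of $L/P\subset P^*/P$ under $O(P)$.
If $\bg$ has order $n>1$, then $g^n=\sigma_\phi$ for some $\phi$, and replacing $L$ by the kernel of $\phi$ does not change $U$.
No replacement is needed if $g$ has prime order.

{\it So we assume in this section that $g$ is reduced, of type $(L,\bg,\chi)$, and that $g$ and $\bg$ both have order $n>1$.}
Set $K=L_\bg$ and $\ft=\h^\bg$.
For a $U$-module $M$, let $\Omega(M)$ be the subspace killed by all modes $u_j$ with $u\in\ft$ and $j\ge0$.
Then $\Omega(V_L)=V_K$ and $\Omega(U)=U_K$, and $(U_K)_1=0$.
Inner automorphisms of $U$ fix $I$ and are transitive on the Cartan subalgebras of $U_1$.
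Hence:
\begin{equation}\label{Et}
\text{every $J\in Q_L$ is the image of $I$ under an automorphism preserving $\ft$.}
\end{equation}

\subsection{Untwisted members}
Let $\lambda\in K^*$ satisfy $(1-\bg)\lambda\in K$, and suppose that $N=L+\Z\lambda$ is even.
Then $N_\bg=K+\Z\lambda$, and $\ell=[N:L]$ divides $n$.
Set $s=n/\ell$ and $\Phi=(N_\bg)_2$.
We call $N$ {\it admissible} if $\ell>1$ and $\bg^s\in W(\Phi)$.

Let $N$ be admissible, let $\phi$ be a character of $N$ with kernel $L$, and let $\tg$ be an extension of $g$ to $V_N$, of type $(N,\bg,\tilde\chi)$.
Then $\tg$ commutes with $\sigma_\phi$.
It has order $n$, because it has order $n$ on both $V_L$ and $V_{N_\bg}$.
Therefore
$$\langle\tg,\sigma_\phi\rangle=\langle\tg\rangle\times\langle\sigma_\phi\rangle=\langle\tg\rangle\times\langle\sigma_\phi\tg^s\rangle,$$
and the fixed subalgebra of $\sigma_\phi\tg^s$ in $V_N$ is $U[J]$ for an untwisted subgroup $J=J(N,\phi,\tg)\neq I$.

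Let $G$ be the simply connected complex group with root system $\Phi$.
It acts on $V_N$, and $\tg$ and $\sigma_\phi$ act on $G$.
The next lemma is an equivariant variant of the description of almost commuting pairs in \cite{BFM}.

\begin{lem}\label{Ldual}
There is $y\in G^\tg$ such that $\tg^s=y\sigma_z$ on $V_N$ for a character $z$ of $N$ which is trivial on $\Phi$.
For any such $y$, the pair $(U[J],\hat J)$ is isomorphic to a lattice VOA with a reduced lift of type
\begin{equation}\label{Edual}
(L',\bg,\tilde\chi|_{L'^{\bg}}),\qquad L'=\ker(\phi z).
\end{equation}
\end{lem}
\begin{proof}
Let $\Phi_0$ be a component of $\Phi$, and let $r\ge1$ be minimal with $\bg^r\Phi_0=\Phi_0$.
Then $r$ divides $s$.
The isometry $\bg^r$ has no fixed vectors on the span of $\Phi_0$, since $\bg$ has none on $K$.

On $\Z\Phi_0$ write $\phi=\exp(2\pi\sqrt{-1}\langle\xi,\cdot\rangle)$.
As $K$ has no roots, $\xi$ lies in an open alcove.
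As $\phi$ is $\bg$-invariant, $\bg^r\xi-\xi$ is a weight.
So $\bg^r$ followed by a translation preserves this alcove, and $\bg^r$ permutes the nodes of the corresponding extended Dynkin diagram.
The dimension of its fixed space is the number of orbits minus one, so it is transitive on the nodes.
Hence $\Phi_0$ has type $A_{d-1}$ for some $d$, and $\bg^r$ acts as a $d$-cycle.

Thus $\tg^r$ acts on the factor $SL_d(\C)$ of $G$ as conjugation by a monomial matrix $C$ with distinct eigenvalues.
The fixed points of $\tg$ in the product of the $r$ conjugate factors project isomorphically onto the centralizer of $C$, which is a torus.
So $T=G^\tg$ is a torus.
Let $y\in T$ be the element with component $C^{s/r}$ for each orbit of factors.
Then $y^{-1}\tg^s$ fixes the Lie algebra of $G$ pointwise.
It also fixes the orthogonal complement of $\Phi$ in $\h$, because $\bg^s\in W(\Phi)$.
So it equals $\sigma_z$ with $z$ trivial on $\Phi$.

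Now let $y$ be any element as in the statement.
Since $(U_K)_1=0$, the automorphism $\sigma_\phi$ has no fixed vectors on the Lie algebra of $T$.
So the endomorphism $x\mapsto\sigma_\phi^{-1}x\sigma_\phi x^{-1}$ of $T$ is surjective.
Choose $x\in T$ with image $y$.
Since $\sigma_z$ commutes with $G$, we have
$$x\,\sigma_{\phi z}\,x^{-1}=\sigma_\phi\,y\,\sigma_z=\sigma_\phi\tg^s .$$
Hence $x$ maps $V_{L'}$ onto $U[J]$ and commutes with $\tg$.
The lift $\tg$ is reduced on $V_{L'}$, because $\phi z$ agrees with $\phi$ on $\Phi$.
\end{proof}

\begin{thm}\label{Tuntw}
The untwisted members of $Q_L\setminus\{I\}$ are exactly the subgroups $J(N,\phi,\tg)$ such that $N$ is admissible and the type {\rm (\ref{Edual})} is equivalent to $(L,\bg,\chi)$.
If no power of $\bg$ is small, then $Q_L$ consists of these subgroups and $I$.
\end{thm}
\begin{proof}
By Lemmas \ref{Ltype}, \ref{Lstab}, \ref{Lsmall} and \ref{Ldual}, it remains to show that each untwisted $J\in Q_L\setminus\{I\}$ has the form $J(N,\phi,\tg)$.

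By (\ref{Et}), we have $\Omega(U[J])\cong V_K$, and $\Omega(X)\ne0$ for all $X\in J$.
So a generator of $J$ lies in a module $V_{\lambda+L}$ with $\lambda$ orthogonal to $\ft$.
Then $\lambda\in K^*$, $(1-\bg)\lambda\in K$, and $U[I+J]=V_N$ with $N=L+\Z\lambda$.

The character group $\Gamma$ of $I+J$ acts on $V_N$.
The automorphism $g$ is a faithful character of $I$, and its restriction to $I\cap J$ extends to a faithful character of the cyclic group $J$.
Together these two characters define an extension $\tg\in\Gamma$ of $g$ of order $n$.
Let $\Sigma$ and $\Sigma'$ be the annihilators of $I$ and $J$ in $\Gamma$.
They are cyclic of order $\ell$, they intersect trivially, and both are complements to $\langle\tg\rangle$.
Hence $\Sigma'$ has a generator $\sigma_\phi\tg^s$, where $\sigma_\phi$ generates $\Sigma$.

The fixed subalgebra of $\sigma_\phi\tg^s$ in $(V_{N_\bg})_1$ is $\Omega(U[J])_1\cong(V_K)_1$.
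It is abelian, and its dimension is the rank of $N_\bg$.
Being the fixed subalgebra of an automorphism of finite order, it is reductive in $(V_{N_\bg})_1$, so it is a Cartan subalgebra.
Thus $\sigma_\phi\tg^s$ is inner on $V_{N_\bg}$.
This gives $\bg^s\in W(\Phi)$, so $N$ is admissible.
\end{proof}

By Note \ref{Nsmall}, this gives the whole orbit whenever $n$ has no prime divisor less than $29$, or all non-trivial powers of $\bg$ move at least $29$ dimensions.
For prime order the data simplify as follows.

\begin{lem}\label{Lprime}
Let $n=p$ be prime.
The admissible lattices are the lattices $L+N_0$ with $N_0\in R_K$ and $N_0\subset L^*$.
In {\rm (\ref{Edual})}, one may take for $z$ any character of $N$ which is trivial on $\Phi$ and equals $\tilde\chi$ on $N^\bg$.
\end{lem}
\begin{proof}
Here $s=1$.
If $\bg\in W(\Phi)$, then $\Phi$ is a frame in $N_\bg$ by the proof of Lemma \ref{Ldual}.
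Conversely, a frame in $N_\bg$ gives $\bg\in W(\Phi)$.
So the first assertion follows from Theorem \ref{TB}.

The group $G$ acts trivially on $V_{N^\bg}$, so $z=\tilde\chi$ on $N^\bg$.
Since $\tg$ acts on $G$ as an inner automorphism, we may multiply $y$ by any central element of $G$.
The center of $G$ induces all characters of $N/(\Z\Phi+N^\bg)$, because this group embeds in $(\Z\Phi)^*/\Z\Phi$.
\end{proof}

\subsection{Twisted members for prime order}
Let $n=p$ be prime.
We call $(K,\bg)$ a {\it Leech pair} if $Q_K$ has a twisted member.
By \cite[Main Corollary 2]{LS}, these are the coinvariant lattices of the Leech lattice for the nine classes
$$2A,\ -2A,\ 3B,\ 3C,\ 5B,\ 5C,\ 7B,\ 11A,\ 23A.$$
The first two are $\sqrt2E_8$ and the Barnes--Wall lattice of rank $16$.
The others are the entries without roots in Proposition \ref{Psp}.
For a Leech pair, $S(U_K)$ is the orthogonal sum of $K^*/K\neq0$ and a hyperbolic plane over $\F_p$ (see \cite[Section 3]{Sh1} for $p=2$).
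By Lemma \ref{LEich}, $Q_K$ consists of all isotropic lines.

Let $\pi_0$ and $\pi_1$ be the orthogonal projections of $\h$ onto $\ft$ and $\C\otimes K$.
For a Leech pair and $v\in K^*/K$ with $q(v)\neq0$, set
$$L^{(v)}=\bigcup_{\alpha\in L}\Big(r_v(\pi_1(\alpha)+K)+\pi_0(\alpha)\Big).$$
This is a $\bg$-invariant even lattice with coinvariant lattice $K$ and fixed sublattice $L^\bg$.

\begin{thm}\label{Ttw}
Let $n=p$ be prime.
Then $Q_L$ has a twisted member if and only if the following three conditions hold:
\begin{enumerate}[{\rm (a)}]
\item $(K,\bg)$ is a Leech pair.
\item $\chi=1$.
\item $(L^{(v)},\bg,1)$ is equivalent to $(L,\bg,1)$ for some $v$, and then for every $v$.
\end{enumerate}
In this case there are exactly $[K^*:\pi_1(L)]$ twisted members, namely the twisted subgroups $J(C)$ defined in the proof.
\end{thm}
\begin{proof}
Let $P\subset L^\bg$ be the kernel of $\chi$, and let $\mu=\pi_0(\alpha)$ with $\alpha\in L$.
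The vectors in $V_L$ of $\ft$-weight $\mu$ which are killed by the positive modes of $\ft$ form the $V_K$-module $V_{\pi_1(\alpha)+K}$.
Its $g$-fixed part is a simple current $f(\mu)\in I_K^\perp\subset S(U_K)$.
Since $U$ is simple, $f$ is a homomorphism on $\pi_0(L)$, and its kernel is $P$.
Let $F$ be its image, and set $\Delta=\{(f(\mu),\mu+P)\mid\mu\in\pi_0(L)\}$.
Then
$$U=(U_K\otimes V_P)[\Delta],\qquad V_L=(U_K\otimes V_P)[\Delta+I_K].$$
We have $f(\mu)\in I_K$ if and only if $\mu\in L^\bg$.
So (b) is equivalent to $F\cap I_K=0$.

Let $C\subset S(U_K)$ be an isotropic subgroup of order $p$ orthogonal to $F$.
Define $J(C)\in\cI$ by
$$U[J(C)]=(U_K\otimes V_P)[\Delta+C].$$
Applying $\Omega$ recovers $C$ from $J(C)$.
Moreover $J(C)$ is twisted if and only if $C$ is not orthogonal to $I_K$.
An automorphism of $U$ preserving $\ft$ preserves $U_K$, its commutant $V_P$, and $\Delta$.
So by (\ref{Et}), every member of $Q_L$ is $J(C)$ for some $C\in Q_K$.
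If this member is twisted, then (a) holds.
Also (b) holds, since $C$ is orthogonal to $F$ but not to $I_K$.

Now assume (a) and (b), and write $I_K=\langle e\rangle$.
Then $F\cong\pi_1(L)/K$, so $F^\perp$ has order $p^2[K^*:\pi_1(L)]$.
It contains $e$, and it is not orthogonal to $e$ because $e\notin F$.
Each coset of $I_K$ in $\{x\in F^\perp\mid b(x,e)=1\}$ contains exactly one isotropic vector.
So there are exactly $[K^*:\pi_1(L)]$ twisted subgroups $J(C)$.

Fix one of them, and fix any $v$.
We have $F\subset(I_K+C)^\perp\cong K^*/K$.
By Lemma \ref{LEich}, some $\tau\in\Aut(U_K)$ exchanges $I_K$ and $C$ and acts on this space as $r_v$.
Then $\tau\otimes1$ gives an isomorphism
$$U[J(C)]\cong(U_K\otimes V_P)[\Delta'+I_K]=V_{L^{(v)}},\qquad\Delta'=\{(r_vf(\mu),\mu+P)\}.$$
It carries a generator of the character group of $J(C)$ to an automorphism which acts as $g$ on $V_K$ and trivially on $V_P$.
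This is a reduced lift of type $(L^{(v)},\bg,1)$.
By Lemmas \ref{Ltype} and \ref{Lstab}, $J(C)$ lies in $Q_L$ if and only if this type is equivalent to $(L,\bg,1)$.
Since $C$ and $v$ were arbitrary, the theorem follows.
\end{proof}

A lift with $\chi=1$ is called {\it standard}.
A standard lift of an isometry of odd order has the same order as the isometry \cite[Section 2.3]{LS}.
So the following corollary applies, in particular, to every isometry of odd prime order of a lattice without roots.

\begin{cor}\label{Cstd}
Let $g$ be a standard lift of prime order $p$ such that $K=L_\bg$ has no roots.
Then $V_L^g$ has extra automorphisms if and only if one of the following holds:
\begin{enumerate}[{\rm (1)}]
\item $(K,\bg)$ is obtained by Construction B with a frame contained in $L^*$.
\item $(K,\bg)$ is a Leech pair of a class other than $-2A$.
\item $(K,\bg)$ is the Leech pair of class $-2A$, and condition {\rm (c)} holds.
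\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{TB} and Lemma \ref{Lprime}, condition (1) says that an admissible $N$ exists.
Since $N^\bg/L^\bg$ embeds in $N/L$, we can then choose $\tg$ with $\tilde\chi=1$, and we can take $z=1$.
The type (\ref{Edual}) becomes $(L,\bg,1)$.
So by Theorem \ref{Tuntw}, (1) holds if and only if $Q_L\setminus\{I\}$ has an untwisted member.

By Theorem \ref{Ttw}, it remains to prove (c) in case (2).
Let $\Gamma\subset O(K^*/K)$ be the image of the normalizer of $\langle\bg\rangle$ in $O(K)$.
It suffices to show that $r_v\in\Gamma$.
For $K=\sqrt2E_8$, use the reflections in $W(E_8)$.

Let $p$ be odd.
By Lemma \ref{Lstab}, the stabilizer of $I_K$ in $\Aut(U_K)$ acts on $I_K^\perp/I_K=K^*/K$ through $\Gamma$.
By Lemma \ref{LEich} (1), $\Gamma$ contains every product of two reflections, and so it contains $SO(K^*/K)$.
We need an element of determinant $-1$.
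If the dimension of $K^*/K$ is odd, take $-1$.
If it is even, then $k=1$ by Proposition \ref{Psp}, so there is $Y\in S(U_K)$ of conformal weight $1-1/p$.
By Lemma \ref{LEich} (2), it is enough to realize the reflection $r_Y$ by an automorphism of $U_K$.

We use a Weyl reflection of a larger VOA, as in the work of H\"ohn and of Lam on central charge $24$ (cf.\ \cite{Ho,LS}).
Take a vector $\gamma$ of norm $2/p$, and let $E$ be the extension of $U_K\otimes V_{\Z p\gamma}$ by the isotropic subgroup generated by $(Y,\gamma)$.
The reductive Lie algebra $E_1$ has Cartan subalgebra $\C\gamma$, and $\gamma$ is a root.
So some inner automorphism $w$ of $E$ sends $\gamma$ to $-\gamma$, and it preserves the commutant $U_K$ of $\gamma$.
For $X\in S(U_K)$, choose $\beta\in\frac12\Z$ with $2\beta=-b(X,Y)$ in $\F_p$.
Then
$$\bigoplus_{j\in\Z}(X+jY)\otimes M(1)\otimes e^{(\beta+j)\gamma}$$
is an $E$-module, on which $w$ acts.
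It maps the summand with $j=0$ to the summand with $j=-2\beta$.
Hence $w$ conjugates $X$ to $X+b(X,Y)Y=r_Y(X)$.
\end{proof}

\section{The shape of the automorphism group and examples}
We return to a lift $g$ of a fixed-point free isometry of odd prime order $p$.
The next proposition provides the linear representations from which the shape of $\Aut(U)$ can be calculated, in the manner of \cite[Section 5]{Sh2}.
In both cases the kernel of the representation lies in $H_L$, and $|\Aut(U):H_L|=|Q_L|$.

\begin{pro}
\begin{enumerate}[{\rm (1)}]
\item If $(L,\bg)$ is not special, then the union $P_L$ of the members of $Q_L$ is an elementary abelian $p$-group, and the image of $\Aut(U)$ in $GL(P_L)$ contains $SL(P_L)$.
\item If $(L,\bg)$ is special, then the image of $\Aut(U)$ in $O(S(U))$ contains all Eichler transformations.
\end{enumerate}
\end{pro}
\begin{proof}
In case (1), let $J\in Q_L\setminus\{I\}$.
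By Lemma \ref{Luntw}, every subgroup of order $p$ of $I+J$ lies in $Q_L$.
By transitivity the same holds for the sum of any two members of $Q_L$.
So $P_L$ is an isotropic subgroup.
In both cases the required transformations are given by Lemma \ref{Ltrans}, applied to all members of $Q_L$.
\end{proof}

\subsection{The exceptional lattices}
For the lattices in (\ref{Elist}) with $p$ odd, counting isotropic lines shows that $|\Aut(U):H_L|$ is $2$, $p+1$ or $p^2+1$, according as $\det L$ is $1$, $p$ or $p^2$.

Let $L=A_{p-1}$, with $\bg$ a Coxeter element.
Then $R_L=\emptyset$, and (\ref{Esp}) says that $p$ is the number of partitions of $p-(p^2-1)/24$.
The solutions are $c_1(4)=5$, $c_1(5)=7$ and $c_1(6)=11$.
So extra automorphisms exist exactly for $p=5,7,11$, and the index of $H_L$ is $6,8,12$ respectively.

\subsection{Even unimodular lattices}
A unimodular lattice has no proper integral overlattice.
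By Corollary \ref{Cmain}, its orbifold by a fixed-point free isometry of prime order $p$ has extra automorphisms exactly when $(p,L)$ is $(2,E_8)$, $(5,E_8)$ or $(5,E_8^2)$.
In these three cases $\Aut(U)\cong H_L.2$.

\end{document}
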